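\documentclass[12pt, letterpaper]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\title{Covariant Restriction of the Boundary Current Algebra to Finite Causal Diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Banks has proposed that the variables of a finite causal diamond in Minkowski space are obtained from fermionic currents at infinity by a cutoff on the Dirac spectrum of the holographic screen. His construction nests the diamonds along one geodesic, and leaves open their consistency under boosts. I show that no truncation to finitely many modes is exactly consistent, and construct a cutoff that is, for all diamonds in every dimension $d\geq4$. A diamond of proper time $\tau$ retains a mode of Dirac eigenvalue $\lambda$ with probability $[(\tau-\ell)/(\tau+\ell)]^{|\lambda|}$, where $\ell$ is a fixed length. The resulting restriction maps are quantum channels, which compose exactly and have finite entropy obeying the area law. The solutions of their overlap conditions are in one to one correspondence with the states of the algebra at infinity. No covariant cutoff with the same minimal length has a faster exponential falloff. Two diamonds with a common past tip and no overlap above the scale $\ell$ are independent subsystems. I also prove that the area law forces the modes of any covariant cutoff to commute with translations, and that the sharp cutoff is consistent up to exponentially small errors. These results are kinematical, and do not determine an S-matrix.
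\end{abstract}

\newpage
\tableofcontents
\vspace{1cm}

\section{Boundary Lorentz Covariance}

Two things are asked of the subsystem that a quantum theory of gravity assigns to a causal diamond. Its entropy should be
\begin{equation} \cS=\frac{A}{4G_N}, \label{BH}\end{equation}
where $A$ is the area of the holographic screen\cite{area}, and it should be part of the subsystem assigned to any larger diamond. In Minkowski space the second requirement is a strong one. A diamond contains a continuum of boosted copies of each smaller diamond, and has only a finite entropy with which to accommodate them.

Banks\cite{banks} proposed to meet both requirements by starting from an algebra of spinor currents on the conformal boundary, of the kind found in \cite{ags}. The variables of a finite diamond are the modes on which the Dirac operator of the screen satisfies $|D|\leq N$, with $N$ proportional to the radius\cite{bk}. This works for the diamonds along one geodesic. For geodesics in relative motion, the two descriptions must also give the same state on any diamond in their overlap, and \cite{banks} reports no model with this property.

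Overlap conditions had been solved earlier for the comoving trajectories of a homogeneous cosmology\cite{bfm}. They have since been recast as a connection on a Hilbert bundle over the space of geodesics\cite{bundle,review}, partly because non-compact isometry groups cannot act on finite systems\cite{gks}. The review \cite{review} identifies their formulation as equations on the holographic variables as the main open problem of the program. The most recent treatment of Minkowski space that I know of\cite{unitarity} gives a coarse grained argument for boosts, and states that it is not a proof. Other approaches to covariance with finite local entropy can be found in \cite{others}.

In this paper I solve the kinematical part of the problem, which is to restrict the boundary variables to all diamonds at once, covariantly and consistently with (\ref{BH}). It turns out that finite tensor factors have to be replaced by statistical mixtures of them.

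Let us first fix the algebra at infinity. Set $n=d-2\geq2$, and let $G$ be the connected group $Spin(1,d-1)$. Let $E$ be the space of spinor and internal indices, regarded as a real Euclidean space of dimension $k$. The matrices $\gamma_i=\Gamma^0\Gamma^i$, $i=1,\ldots,n+1$, act on $E$ as real symmetric matrices with $[\gamma_i,\gamma_j]_+=2\delta_{ij}$. Call a function $\Psi$ on an open set of $\mathbb{R}^{n+1}$, with values in $E$, a {\it harmonic spinor} if $\gamma\cdot\partial\,\Psi=0$. I will use two standard facts\cite{clifford,conformal}.

\begin{itemize}
\item In polar coordinates $z=r\Omega$,
\begin{equation} \gamma\cdot\partial=\gamma\cdot\Omega\,\Big[\partial_r+\frac{n/2-D}{r}\Big], \end{equation}
where $D$ is the Dirac operator of the unit sphere, acting on $L^2(S^n,E)$. It anti-commutes with $\gamma\cdot\Omega$, and its eigenvalues are $\pm(j+n/2)$, $j=0,1,\ldots$. The eigenspace $M_j$ with eigenvalue $j+n/2$ consists of the harmonic spinors that are homogeneous polynomials of degree $j$. Different $M_j$ have no representation of the rotation group in common, and $\dim M_j=k\binom{j+n-1}{j}$.

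\item Under $ds^2\to e^{2\sigma}ds^2$ in $m$ dimensions, a Dirac operator ${\cal D}$ becomes $e^{-(m+1)\sigma/2}\,{\cal D}\,e^{(m-1)\sigma/2}$.
\end{itemize}

Define the real Hilbert space $\hh=\bigoplus_j M_j\subset L^2(S^n,E)$. Each $f\in\hh$ is the boundary value of a harmonic spinor $\Psi_f$ on the unit ball. The multiplicities give
\begin{equation} \Tr_{\hh}\,q^{D}=\frac{k\,q^{n/2}}{(1-q)^n},\qquad 0\leq q<1. \label{char}\end{equation}
Since $\gamma\cdot\Omega$ exchanges $\hh$ with its orthogonal complement, $f\mapsto(1+\gamma\cdot\Omega)f/\sqrt2$ is an isometry of $\hh$ onto the spinors satisfying $\gamma\cdot\Omega\,\chi=\chi$, and it takes $D$ to $|D|$. This constraint is the Cartan-Penrose condition for the null vector $(1,\Omega)$. Thus $\hh$ is the space of square integrable sections of the spinor bundle over the screen. The boundary algebra $\cA$ is the $C^*$ algebra with Hermitian generators $Q(f)$, linear in $f\in\hh$, satisfying
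\begin{equation} [Q(f),Q(f')]_+=2\langle f,f'\rangle . \label{car}\end{equation}
It is the $N\to\infty$ limit of the algebras of canonical fermions in \cite{banks,bf}. Its generators are half-measures on the sphere, like the currents at $P=0$ in \cite{banks}.

The group $G$ acts on the closed unit ball by M\"obius transformations. By the second fact with $m=n+1$, harmonic spinors have conformal weight $n/2$. Therefore, for any hypersurface $\Sigma$,
\begin{equation} \int_\Sigma|\Psi|^2\,dA\quad\mbox{is conformally invariant.} \label{inv}\end{equation}
Taking $\Sigma=S^n$, we obtain the usual action $U(g)$ on spinor half-measures. It is orthogonal, preserves $\hh$, and acts on $\cA$ by automorphisms. Translations act trivially, as in \cite{banks}. If $g$ takes the rest frame to the velocity $u=(\cosh\eta,\sinh\eta\;e)$, the second fact with $m=n$ gives the Dirac operator of the moving frame:
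\begin{equation} D_u\equiv U(g)DU(g)^{-1}=w_u^{1/2}D\,w_u^{1/2},\qquad w_u=\cosh\eta-\sinh\eta\;e\cdot\Omega . \label{Du}\end{equation}
Every $D_u$ preserves $\hh$ and is positive on it.

\subsection{The Definition of a Covariant Cutoff}

Write $\Diamond$ for the open diamond with past and future tips $x$ and $y$, and put $y-x=\tau u$ with $u$ a unit vector. The most direct way to extend the proposal of \cite{banks} to all diamonds is ruled out by the following statement, which does not depend on the form of the algebra.

\medskip\noindent
{\it Let $G$ act by automorphisms $\alpha_g$ on an operator algebra, with $g\mapsto\alpha_g(a)$ weakly continuous. Suppose that each diamond is assigned a finite dimensional subalgebra, with $\alpha_g(\cA_\Diamond)=\cA_{g\Diamond}$, and with $\cA_\Diamond\subset\cA_{\Diamond'}$ whenever $\Diamond\subset\Diamond'$. Then every element of every $\cA_\Diamond$ is Lorentz invariant.}
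\medskip

To prove it, let $W_{\cal O}$ be the linear span of the $\alpha_g(\cA_\Diamond)$, for $g$ in a bounded neighborhood ${\cal O}$ of the identity. The diamonds $g\Diamond$ all lie in a single larger one, so $W_{\cal O}$ is finite dimensional. Choose ${\cal O}$ to minimize its dimension. Then $W_{{\cal O}'}=W_{\cal O}\equiv W$ for every smaller neighborhood ${\cal O}'$. Taking ${\cal O}'{\cal O}'\subset{\cal O}$, we find $\alpha_gW=\alpha_gW_{{\cal O}'}\subset W$ for $g\in{\cal O}'$. Since ${\cal O}'$ generates $G$, the space $W$ is a finite dimensional representation of $G$. It is bounded, because automorphisms preserve the norm, so it is equivalent to a unitary representation. It is therefore trivial.\footnote{The argument assumes actual inclusions of algebras, as in \cite{banks}. It does not exclude the weaker requirement that only entanglement spectra agree.}

We need a more general notion of restriction. Suppose that the modes at infinity form a Hilbert space $\kk$, with a continuous unitary (or orthogonal) representation $U$ of the Poincar\'e group. If the generators restricted to $\Diamond$ are linear in the modes and have c-number anti-commutators, then
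\begin{equation} [Q_\Diamond(f),Q_\Diamond(f')]_+=2\langle f,T_\Diamond f'\rangle . \label{T}\end{equation}
I will call a family of operators $0\leq T_\Diamond\leq1$ a {\it covariant cutoff} if

\begin{itemize}
\item $T_{g\Diamond}=U(g)T_\Diamond U(g)^{-1}$ for every Poincar\'e transformation $g$, and
\item $T_\Diamond\leq T_{\Diamond'}$ whenever $\Diamond\subset\Diamond'$.
\end{itemize}

When the $T_\Diamond$ are projections, the second condition is the inclusion of subalgebras, and $\Tr T_\Diamond$ is the number of modes. The argument above also applies to the ranges of the $T_\Diamond$. Since $\hh$ contains no invariant vector, it has no non-zero covariant cutoff of finite rank.

The definition allows translations to act non-trivially, as they would on particle creation operators. The area law excludes this.

\medskip\noindent
{\it If some $T_\Diamond$ of a covariant cutoff fails to annihilate the orthogonal complement $\kk_1$ of the translation invariant modes, then $\Tr T_\Diamond\geq c\,\tau^{d-1}$ for large $\tau$, with $c>0$.}
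\medskip

Complexify $\kk$ if necessary. We first check that the spatial momentum has absolutely continuous spectrum on $\kk_1$. Let $Z$ be the set of momenta $p\neq0$ whose spatial part lies in a given Lebesgue null set, and let $F(Z)$ be its spectral projection. For each $p\neq0$, the map from $g\in G$ to the spatial part of $gp$ is analytic and generically of full rank. Hence $\{g:gp\in Z\}$ has Haar measure zero. By Fubini's theorem, $\int dg\,\|F(Z)U(g)\xi\|^2=0$ for every $\xi$. The integrand is continuous, so $F(Z)=0$.

It follows that the vectors whose spatial momentum density $\varrho_\xi({\bf p})$ is bounded are dense in $\kk_1$. Let $\Diamond_0$ be the diamond in the hypothesis, with proper time $\tau_0$, and work in its rest frame. Choose $\xi\in\kk_1$ with $\varrho_\xi\leq C$ and $\langle\xi,T_{\Diamond_0}\xi\rangle>0$, and let $\xi_{\bf a}$ be its spatial translate by ${\bf a}$. Plancherel's theorem and the Cauchy-Schwarz inequality for spectral densities give
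\begin{equation} \int d^{d-1}a\;|\xi_{\bf a}\rangle\langle\xi_{\bf a}|\leq(2\pi)^{d-1}C . \end{equation}
The concentric diamond $\Diamond$ of proper time $\tau$ contains $\Diamond_0+{\bf a}$ for $|{\bf a}|\leq(\tau-\tau_0)/2$. For these ${\bf a}$ we have $\langle\xi_{\bf a},T_\Diamond\xi_{\bf a}\rangle\geq\langle\xi,T_{\Diamond_0}\xi\rangle$. Therefore
\begin{equation} (2\pi)^{d-1}C\,\Tr T_\Diamond\geq\langle\xi,T_{\Diamond_0}\xi\rangle\;{\rm Vol}\{|{\bf a}|\leq(\tau-\tau_0)/2\}, \end{equation}
which proves the statement. In \cite{banks}, the use of currents commuting with the momentum was motivated by infrared physics. Within the class of covariant cutoffs, it follows from the area law.

\subsection{Executive Summary}

Fix a length $\ell>0$. For a diamond with $y-x=\tau u$, define an operator on $\hh$ by
\begin{equation} T_\Diamond=q^{2D_u},\qquad q=\frac{\tau-\ell}{\tau+\ell}\quad(\tau>\ell),\qquad q=0\quad(\tau\leq\ell). \label{main}\end{equation}
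The main result of the paper consists of the following statements, valid for every $d\geq4$.

\begin{itemize}
\item[A.] {\it Nesting.} Equation (\ref{main}) is a covariant cutoff. For $\tau,\tau'>\ell$, we have $T_\Diamond\leq T_{\Diamond'}$ if and only if a translate of $\Diamond$ fits inside $\Diamond'$.

\item[B.] {\it Overlaps.} There are algebras $\cA_\Diamond$ realizing (\ref{T}), and covariant unital completely positive maps $\Phi_\Diamond:\cA_\Diamond\to\cA$ and $\Phi_{\Diamond'\Diamond}:\cA_\Diamond\to\cA_{\Diamond'}$, such that for $\Diamond\subset\Diamond'\subset\Diamond''$
\begin{equation} \Phi_{\Diamond''\Diamond'}\Phi_{\Diamond'\Diamond}=\Phi_{\Diamond''\Diamond},\qquad \Phi_{\Diamond'}\Phi_{\Diamond'\Diamond}=\Phi_\Diamond . \label{flat}\end{equation}
A family of states $\omega_\Diamond$ satisfies the overlap conditions
\begin{equation} \omega_\Diamond=\omega_{\Diamond'}\circ\Phi_{\Diamond'\Diamond}\quad\mbox{for all }\Diamond\subset\Diamond' \label{qpr}\end{equation}
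if and only if $\omega_\Diamond=\omega\circ\Phi_\Diamond$ for a state $\omega$ of $\cA$. That state is unique.

\item[C.] {\it Area law.} $\Phi_\Diamond$ is an average of partial traces onto finite sets of Dirac modes. Its entropy, defined in Section 2.2 so as to equal the logarithm of the Hilbert space dimension for a sharp cutoff, is
\begin{equation} \cS_\Diamond=\tfrac12\Tr\log(1+q^{D})\;\sim\;\tfrac k2\,(1-2^{-n})\,\zeta(n+1)\Big(\frac R\ell\Big)^{n} \label{S}\end{equation}
as the screen radius $R=\tau/2$ goes to infinity.

\item[D.] {\it Optimality.} Let $\widetilde T$ be any covariant cutoff on $\hh$ that is non-zero for all $\tau>\ell$. Let $\Pi_j$ be the projection on $M_j$ in the rest frame of $\Diamond$. Then
\begin{equation} \liminf_{j\to\infty}\,(\Tr\Pi_j\widetilde T_\Diamond)^{1/j}\geq q^2 . \label{opt}\end{equation}
The cutoff (\ref{main}) attains this bound for every diamond.

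\item[E.] {\it Independence.} Suppose that $\Diamond_1,\Diamond_2\subset\Diamond$ have a common past tip, and that $\Diamond_1\cap\Diamond_2$ contains no diamond with $\tau>\ell$. Then $\Phi_{\Diamond\Diamond_1}$ and $\Phi_{\Diamond\Diamond_2}$ are the restrictions of a single unital completely positive map on the graded tensor product of $\cA_{\Diamond_1}$ and $\cA_{\Diamond_2}$.

\item[F.] {\it The sharp cutoff.} Let $\Pi^u_N$ be the projection on $D_u\leq N$ in $\hh$, and let $\eta$ be the relative rapidity of $u$ and $u'$. For every $0<\epsilon<1$,
\begin{equation} \|(1-\Pi^{u'}_{N'})\,\Pi^u_N\|\leq\exp\big[2N\artanh\epsilon-2N'\artanh(\epsilon e^{-\eta})\big]. \label{sharp}\end{equation}
\end{itemize}

\section{Finite Causal Diamonds}

The idea of the construction is to extend each mode at infinity to a harmonic spinor on a hyperboloid, and then evaluate that spinor on the screen of the diamond. Hyperbolic slices were introduced into flat space holography in \cite{dbs}, and spinors on them are studied in \cite{ab}. The fact that conformal maps of a ball into itself act by contractions is familiar from radial quantization\cite{lm}. Here it will turn the causal order of Minkowski space into an operator inequality.

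Let $H$ be the hyperboloid of future directed vectors of length $\ell$. Assign to $\Diamond$ the set
\begin{equation} B_\Diamond=H\cap I^-(y-x), \end{equation}
where $I^-$ denotes the chronological past. It is empty for $\tau\leq\ell$. For $\tau>\ell$, a point of $H$ at rapidity $\eta$ from $u$ belongs to it when $\tau^2+\ell^2-2\tau\ell\cosh\eta>0$, that is, when $e^\eta<\tau/\ell$. So $B_\Diamond$ is the hyperbolic ball $B(u,\rho)$ with center $\ell u$ and radius $\rho=\log(\tau/\ell)$, in units of $\ell$. If the past tip is placed at the origin, $\partial B_\Diamond$ is a sphere of radius $(\tau^2-\ell^2)/2\tau$ on the future boundary of the diamond. It is a stretched version of the holographic screen.

For two diamonds with $\tau,\tau'>\ell$ and relative rapidity $\eta$,
\begin{equation} B_\Diamond\subset B_{\Diamond'}\iff\rho'\geq\rho+\eta\iff\tau'u'-\tau u\ \mbox{ is future causal or zero.} \label{order}\end{equation}
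The last condition says that a translate of $\Diamond$ fits in $\Diamond'$. Indeed, if $\Diamond\subset\Diamond'$, then $\tau'u'-\tau u=(y'-y)+(x-x')$ is a sum of two vectors in the closed future cone. For the converse, make the past tips coincide.

Now identify $H$ conformally with the unit ball, so that hyperbolic balls become Euclidean balls. If $u$ is placed at the origin, $B=B(u,\rho)$ has Euclidean radius $\tanh(\rho/2)$, which is the number $q$ of (\ref{main}). Writing $f=\sum f_j$ with $f_j\in M_j$, we get
\begin{equation} \int_{\partial B}|\Psi_f|^2\,dA=\sum_jq^{2j+n}\|f_j\|^2=\langle f,q^{2D_u}f\rangle . \label{geom}\end{equation}
By (\ref{inv}), the first and last expressions are equal in every frame. I will write $T_B$ for this operator when only the ball is specified. From (\ref{char}),
\begin{equation} \Tr T_B=k\Big(\frac{\sinh\rho}{2}\Big)^n=\frac{k}{(2\ell)^n\,|S^n|}\,{\rm Area}(\partial B), \label{exact}\end{equation}
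where the area is measured in Minkowski space and $|S^n|$ is the area of the unit sphere. The trace is exactly proportional to the area of the stretched screen.

For any Euclidean ball $B$, let $\hh_B$ be the space of harmonic spinors on $B$ with square integrable boundary values, with norm $\int_{\partial B}|\Psi|^2dA$. This norm is the increasing limit of the integrals over smaller concentric spheres. For the unit ball, $\hh_B=\hh$. For $B\subset B'$, let $r_{BB'}$ be the operation of restricting a spinor from $B'$ to $B$. The basic fact is that
\begin{equation} \|r_{BB'}\|\leq1 . \label{contr}\end{equation}
Suppose first that the closure of $B$ lies in $B'$. A translation and a dilation take $B'$ to the unit ball. The image of $B$ is then a hyperbolic ball, and an element of $G$ moves its center to the origin. By (\ref{inv}), neither step changes the two norms. For concentric balls, (\ref{contr}) follows from (\ref{geom}). If the boundaries touch, shrink $B$ about its center and take the limit.

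Let $r_B:\hh\to\hh_B$ be the restriction from the unit ball. Then $T_B=r_B^*r_B$ and $r_B=r_{BB'}r_{B'}$, so (\ref{contr}) gives $T_B\leq T_{B'}$ for $B\subset B'$. Covariance is clear from (\ref{Du}). Together with (\ref{order}), this shows that (\ref{main}) is a covariant cutoff.

Conversely, suppose that $T_B\leq T_{B'}$. Center $B'$ at the origin, with Euclidean radius $q'$, and let $z\neq0$ be a point of $B$. For each $j$, a rotation produces a unit vector $f\in M_j$ with $|f(z/|z|)|^2\geq1/|S^n|$. The components of $\Psi_f$ are harmonic functions, so the Poisson formula in $B$ gives
\begin{equation} \frac{|z|^{2j}}{|S^n|}\leq|\Psi_f(z)|^2\leq C_z\langle f,T_Bf\rangle\leq C_z\,q'^{\,2j+n}, \end{equation}
with $C_z$ independent of $j$. Hence $|z|\leq q'$. Since $B$ is open, $B\subset B'$. This proves A.

\subsection{Overlap Conditions and the Reconstruction of the Boundary State}

For a real Hilbert space $\kk$, let $\cA(\kk)$ be the Clifford algebra (\ref{car}), and let $\tr$ be its normalized trace, which vanishes on non-empty products of orthogonal generators. We need fermionic second quantization\cite{cp}: for every contraction $V:\kk\to\kk'$ there is a unital, trace preserving, completely positive map $\Gamma(V):\cA(\kk)\to\cA(\kk')$, which acts on anti-symmetrized products by
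\begin{equation} \Gamma(V)\;Q(f_1)\wedge\cdots\wedge Q(f_m)=Q(Vf_1)\wedge\cdots\wedge Q(Vf_m). \label{second}\end{equation}
It is obtained by embedding $\kk$ isometrically in $\kk'\oplus\kk$ through $f\mapsto Vf\oplus(1-V^*V)^{1/2}f$, and then tracing over the second summand. Equation (\ref{second}) implies $\Gamma(V)\Gamma(V')=\Gamma(VV')$.

With $B=B_\Diamond$ and $B'=B_{\Diamond'}$, define
\begin{equation} \cA_\Diamond=\cA(\hh_B),\qquad Q_\Diamond(f)=Q(r_Bf),\qquad\Phi_\Diamond=\Gamma(r_B^*),\qquad\Phi_{\Diamond'\Diamond}=\Gamma(r_{BB'}^*). \end{equation}
If $B$ is empty, $\cA_\Diamond$ consists of multiples of the identity. The maps exist by (\ref{contr}). They satisfy (\ref{flat}), because restricting a spinor in two steps is the same as restricting it in one. They are covariant, because the isometries $\hh_B\to\hh_{gB}$ commute with restriction.

It follows that $\omega_\Diamond=\omega\circ\Phi_\Diamond$ solves (\ref{qpr}) for every state $\omega$. In particular, take two diamonds along any two time-like trajectories, and the largest diamond in their intersection. The two states induced on it are equal, whatever the relative velocity or acceleration of the trajectories.

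Conversely, let $\omega_\Diamond$ be any solution of (\ref{qpr}). Consider the diamonds with tips $\pm\tau u/2$ on a fixed geodesic, labeled by $q$. Choose an orthonormal eigenbasis of $D_u$, with eigenvalues $\lambda_a$ and generators $Q_a$. Identify each $\hh_B$ with $\hh$ by dilating $B$ to the unit ball. Then $r_B=q^{D_u}$, and for distinct indices
\begin{equation} \Phi_q(Q_{a_1}\cdots Q_{a_m})=q^{\lambda_{a_1}+\cdots+\lambda_{a_m}}\,Q_{a_1}\cdots Q_{a_m}. \label{diag}\end{equation}
The map between the diamonds $q<q'$ is the same, with $q/q'$ in place of $q$. So (\ref{qpr}) says that
\begin{equation} \omega(Q_{a_1}\cdots Q_{a_m})\equiv q^{-(\lambda_{a_1}+\cdots+\lambda_{a_m})}\,\omega_q(Q_{a_1}\cdots Q_{a_m}) \label{recon}\end{equation}
is independent of $q$. On polynomials in the $Q_a$, this functional is the limit of the states $\omega_q$ as $q\to1$. It is therefore positive and of norm one, and extends to a state of $\cA$. By construction $\omega_q=\omega\circ\Phi_q$. Every diamond in Minkowski space lies inside one of this family, so (\ref{flat}) and (\ref{qpr}) give $\omega_\Diamond=\omega\circ\Phi_\Diamond$ for all $\Diamond$. Equation (\ref{recon}) also shows that $\omega$ is unique. This proves B.

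\subsection{Random Tensor Factors and the Area Law}

Put $p_a=q^{\lambda_a}$. Form a random set $I$ of modes by including each $a$ independently with probability $p_a$. By (\ref{char}), its mean size is
\begin{equation} \langle|I|\rangle=\sum_ap_a=k\Big(\frac{\tau^2-\ell^2}{4\ell^2}\Big)^{n/2}. \end{equation}
Thus $I$ is finite with probability one. The variance of its size, $\sum p_a(1-p_a)$, is less than the mean. Let ${\cal E}_I$ be the partial trace over the modes outside $I$. It fixes a monomial whose indices all lie in $I$, and annihilates the others. Comparing with (\ref{diag}), we find
\begin{equation} \Phi_\Diamond=\sum_{I\ {\rm finite}}{\rm Prob}(I)\;{\cal E}_I . \end{equation}
The prescription of \cite{banks} is a single term of this form. For a large diamond, $p_a\simeq e^{-\lambda_a\ell/R}$, so $R/\ell$ plays the role of the cutoff $N$.

Define $e^{2\cS}$ to be the least constant $C$ for which $C\tr(\cdot)1-\Phi$ is completely positive. This is a version of the Pimsner-Popa index\cite{pp}. It limits the information that reaches the diamond. If one of ${\cal M}$ equally likely messages is encoded in a boundary state $\omega_i$, and is read by a measurement $\{e_i\}$ in $\cA_\Diamond$, the probability of success is
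\begin{equation} \frac1{\cal M}\sum_i\omega_i(\Phi(e_i))\leq\frac{e^{2\cS}}{\cal M}\sum_i\tr e_i=\frac{e^{2\cS}}{\cal M}. \end{equation}

To compute $\cS$, consider the first $2L$ generators. They generate the algebra of $2^L\times2^L$ matrices, which $\Phi$ preserves. For each subset $J$ of them, let $\theta_J$ be the automorphism that reverses the signs of the generators in $J$. Checking on monomials, we have
\begin{equation} \tr(\cdot)1=4^{-L}\sum_J\theta_J,\qquad\Phi=4^{-L}\sum_J\;\prod_{a\in J}(1-p_a)\prod_{a\notin J}(1+p_a)\;\theta_J . \end{equation}
The $\theta_J$ are the conjugations by the $4^L$ monomials, which are orthogonal with respect to the trace. By Choi's criterion\cite{choi}, $\sum c_J\theta_J$ is completely positive if and only if every $c_J\geq0$. The largest coefficient in $\Phi$ is that of the empty set, so the least $C$ is $\prod_{a\leq2L}(1+p_a)$. The union of these matrix algebras is dense, and therefore
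\begin{equation} \cS=\tfrac12\sum_a\log(1+p_a). \end{equation}
For a sharp cutoff that retains $2L$ generators this is $\log2^L$, as it should be.

For our cutoff put $q=e^{-b}$, so that $b=2\artanh(\ell/\tau)\sim\ell/R$. Expanding the logarithm and using (\ref{char}),
\begin{equation} \cS_\Diamond=\frac k2\sum_{m=1}^\infty\frac{(-1)^{m+1}}{m\,[2\sinh(mb/2)]^n}. \end{equation}
Since $2\sinh(mb/2)\geq mb$, dominated convergence gives $b^n\cS_\Diamond\to\frac k2\sum_m(-1)^{m+1}m^{-n-1}$ as $b\to0$. This is (\ref{S}), and proves C. The coefficient agrees with (\ref{BH}) if we choose
\begin{equation} \ell^{\,n}=\frac{2k\,(1-2^{-n})\,\zeta(n+1)}{|S^n|}\;G_N . \end{equation}

\subsection{The Sharpest Covariant Cutoff}

Let $\widetilde T$ be as in D. Take a diamond $\Diamond$ at rest, with past tip at the origin and $\tau>\ell$. Take a second one, $\Diamond_1$, of the same kind with $\ell<\tau_1<\tau$. The operator $\widetilde T_{\Diamond_1}$ is non-zero and commutes with rotations, so it preserves each $M_j$. Hence $\widetilde T_{\Diamond_1}\geq c\,|\phi\rangle\langle\phi|$ for some $c>0$ and some unit vector $\phi$ in one of these spaces, say $M_i$.

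Choose a direction $e$ with $\phi(e)\neq0$, and let $g$ be the boost along $e$ with rapidity $\eta=\log(\tau/\tau_1)$. Then $g\Diamond_1\subset\Diamond$, and so
\begin{equation} \Tr\Pi_j\widetilde T_\Diamond\geq c\,\|\phi_j\|^2,\qquad\phi_j\equiv\Pi_jU(g)\phi . \label{low}\end{equation}
Put $s=\tanh(\eta/2)=(\tau-\tau_1)/(\tau+\tau_1)$. On the axis $z=te$ of the ball, $g^{-1}$ acts by $t\mapsto(t-s)/(1-st)$. Its differential there is a pure dilation by $(1-s^2)/(1-st)^2$, with no rotation of the spinor. Therefore
\begin{equation} \sum_jt^j\phi_j(e)=\Psi_{U(g)\phi}(te)=(1-s^2)^{n/2}\,\frac{(t-s)^i}{(1-st)^{n+i}}\;\phi(e). \end{equation}
The right hand side is a non-zero rational function of $t$, which vanishes at infinity and has its only pole at $t=1/s$. It follows that $\phi_j(e)=P(j)\,s^j\phi(e)$ for a non-zero polynomial $P$.

For an orthonormal basis $f_a$ of $M_j$, rotation invariance gives $\sum_a|f_a(e)|^2=\dim M_j/|S^n|$. The Cauchy-Schwarz inequality then yields
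\begin{equation} \|\phi_j\|^2\geq\frac{|S^n|}{\dim M_j}\,P(j)^2\,s^{2j}\,|\phi(e)|^2 . \end{equation}
Since $\dim M_j$ is a polynomial in $j$, (\ref{low}) shows that the left side of (\ref{opt}) is at least $s^2$. Letting $\tau_1\to\ell$ gives $s\to q$. For the cutoff (\ref{main}) we have $\Tr\Pi_jT_\Diamond=q^{2j+n}\dim M_j$, so the bound is attained. This proves D.

\subsection{Independence of Disjoint Diamonds}

The existence of two channels does not imply that both outputs can be had at once, because quantum information cannot be copied. Statement E therefore needs an inequality stronger than (\ref{contr}).\footnote{Operators attached to configurations of disjoint balls have been studied for free bosonic theories in \cite{moriwaki}.} I will show that if $B_1$ and $B_2$ are disjoint balls inside $B$, and $n\geq2$, then
\begin{equation} \int_{\partial B_1}|\Psi|^2dA+\int_{\partial B_2}|\Psi|^2dA\leq\int_{\partial B}|\Psi|^2dA\qquad\mbox{for all }\Psi\in\hh_B . \label{two}\end{equation}

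This implies E. Put the common past tip of $\Diamond_1$ and $\Diamond_2$ at the origin. If a point $X$ belonged to both of their balls, the diamond with tips $0$ and $(1+\epsilon)X$ would lie in $\Diamond_1\cap\Diamond_2$ for small $\epsilon>0$, contrary to hypothesis. So the balls are disjoint. By (\ref{two}), $V=r_{B_1B}\oplus r_{B_2B}$ is a contraction from $\hh_B$ to $\hh_{B_1}\oplus\hh_{B_2}$. The Clifford algebra of a direct sum is the graded tensor product, and $\Gamma(V^*)$ is the required map.

To prove (\ref{two}), we may as before take $B$ to be the unit ball, and assume that the closures of the $B_i=B(u_i,\rho_i)$ lie inside it. The claim is then $T_{B_1}+T_{B_2}\leq1$. Use $G$ to place the origin on the segment joining the centers, outside both open balls. The centers then lie in opposite directions $\pm e$, at rapidities $\eta_i\geq\rho_i$. Let $\cos\theta=e\cdot\Omega$. By (\ref{Du}), $T_{B_i}=e^{-K_i}$, where $K_i$ is the restriction to $\hh$ of $w_i^{1/2}Dw_i^{1/2}$, and
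\begin{equation} w_i=\beta_i\,(\cosh\eta_i\mp\sinh\eta_i\cos\theta),\qquad\beta_i=2\log\coth(\rho_i/2)\geq4e^{-\rho_i}. \end{equation}
Since $\cosh\eta\mp\sinh\eta\cos\theta\geq\frac12e^\eta(1\mp\cos\theta)$, we have $w_i\geq2(1\mp\cos\theta)$. Thus
\begin{equation} w\equiv\sqrt{w_1w_2}\geq2\sin\theta . \label{w}\end{equation}

Next, the metric $d\Omega_n^2/\sin^2\theta$ is that of the cylinder $\mathbb{R}\times S^{n-1}$. Its Dirac operator, acting on half-measures, is $\sqrt{\sin\theta}\,D\sqrt{\sin\theta}$. The square of this operator is $-\partial_t^2+D_{S^{n-1}}^2\geq(n-1)^2/4$. This includes $n=2$, because the circle bounds a disk in $S^2$ and so carries the anti-periodic spin structure. Hence
\begin{equation} \int\sin\theta\,|D\chi|^2\geq\frac{(n-1)^2}{4}\int\frac{|\chi|^2}{\sin\theta} \label{hardy}\end{equation}
for smooth $\chi$ supported away from the poles. Cutting off an arbitrary smooth $\chi$ at a distance $\epsilon$ from the poles introduces a gradient term whose weighted squared norm is $O(\epsilon^{n-1})$. So (\ref{hardy}) holds for all smooth $\chi$. Combining it with (\ref{w}), we get $\int w|D\chi|^2\geq(n-1)^2\int|\chi|^2/w$, which means
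\begin{equation} \|w^{-1/2}D^{-1}w^{-1/2}\|\leq\frac1{n-1}\leq1 . \label{gap}\end{equation}

On $L^2(S^n,E)$ we have the identity
\begin{equation} (w_1^{-1/2}D^{-1}w_1^{-1/2})(w_2^{-1/2}D^{-1}w_2^{-1/2})=w_1^{-1/2}\,(D^{-1}w^{-1})^2\,w_1^{1/2}. \end{equation}
The functions $w_i$ are smooth and strictly positive, so the right side is similar to $(w^{-1/2}D^{-1}w^{-1/2})^2$. By (\ref{gap}), its eigenvalues lie in $[0,1]$. The left side preserves $\hh$, where it equals $K_1^{-1}K_2^{-1}$. This product has the same non-zero eigenvalues as the compact positive operator $K_2^{-1/2}K_1^{-1}K_2^{-1/2}$, which is therefore at most $1$. In other words, $K_1^{-1}\leq K_2$ as quadratic forms. Inversion reverses the order of positive operators, so
\begin{equation} (1+K_2)^{-1}\leq(1+K_1^{-1})^{-1}=1-(1+K_1)^{-1}. \end{equation}
Finally, $e^{-K_i}\leq(1+K_i)^{-1}$, and we conclude that $T_{B_1}+T_{B_2}\leq1$. This proves (\ref{two}) and E.

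The inequality cannot extend to arbitrarily many balls. By (\ref{exact}), $\sum_iT_{B_i}\leq T_B$ requires $\sum_i{\rm Area}(\partial B_i)\leq{\rm Area}(\partial B)$. This is the holographic bound on the number of independent subsystems.

\subsection{The Sharp Cutoff as an Approximation}

Take $B=B(u,\rho)$ and $B'=B(u',\rho+\eta)$, with $e^{-\rho}=\epsilon$. Then $B\subset B'$, and the two balls have $q=e^{-2\artanh\epsilon}$ and $q'=e^{-2\artanh(\epsilon e^{-\eta})}$. By A,
\begin{equation} \Pi^u_N\leq q^{-2N}T_B\leq q^{-2N}T_{B'} . \end{equation}
Multiplying on both sides by $1-\Pi^{u'}_{N'}$, on whose range $T_{B'}\leq q'^{\,2N'}$, gives
\begin{equation} (1-\Pi^{u'}_{N'})\,\Pi^u_N\,(1-\Pi^{u'}_{N'})\leq q^{-2N}q'^{\,2N'} . \end{equation}
This is the square of (\ref{sharp}), and proves F.

Now let $N$ be proportional to the proper time, as in \cite{banks}, and put $N'=\kappa N$. For small $\epsilon$, the exponent in (\ref{sharp}) is $-2N[(\kappa e^{-\eta}-1)\epsilon+O(\epsilon^3)]$. It can be made negative when $\kappa>e^\eta$. By (\ref{order}), this is the condition that the first diamond fit strictly inside the second. So when two such diamonds are scaled up together, the modes of the smaller one lie among those of the larger one, up to an error exponentially small in $N$.

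\section{Conclusions}

The claim of \cite{banks} that finite diamonds inherit their variables from infinity, through a cutoff on the Dirac spectrum, can be made exact for all diamonds simultaneously. The cutoff cannot be sharp. It must have an exponential tail, and the fastest allowed falloff is achieved by evaluating harmonic spinors on a stretched screen. The resulting description improves on the original in three ways.

\begin{itemize}
\item It holds for trajectories with arbitrary relative velocity. The overlap conditions become the linear equations (\ref{qpr}), and we know all of their solutions.

\item The area law and the nesting of diamonds follow from the single formula (\ref{geom}). The same formula makes two disjoint diamonds with a common past tip independent.

\item The relation to the boundary runs in both directions. A state at infinity determines consistent states in all finite diamonds, and every consistent family comes from exactly one state at infinity.
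\end{itemize}

Two limitations should be kept in mind. First, I have not constructed interacting Hamiltonians or a Lorentz invariant S-matrix, and I have not treated the jets at non-zero momentum, which in \cite{banks} emerge from the dynamics. The maps $\Phi_{\Diamond'\Diamond}$ specify how a state is restricted to a smaller diamond. The dynamical problem posed in \cite{banks,review,unitarity} remains open.

Second, diamonds related by a translation are assigned the same state, so these variables do not record the positions of localized objects. The volume law of Section 1.1 shows that this is true of every covariant cutoff obeying the area law. A holographic description of position must therefore use restriction maps that are not linear in the modes, or give up a single Poincar\'e covariant space of modes. It would be interesting to know whether the maps constructed here have non-linear deformations that preserve (\ref{flat}) and the area law.

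\end{document}
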